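# The sharp pseudorandomness condition for transference in the Gowers norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodos and Kanellopoulos proved that if $|f|\le\nu$ and $\|\nu-1\|_{U^{2s}}$ is small, then the $U^s$ norm of $f$ is controlled by its weak version, $f$ has a bounded model in $U^s$, and the $U^s$ inverse theorem holds for $f$. We replace $2s$ by $s+1$ in all three statements, and show that all three are false with $s$ in place of $s+1$, for every $s\ge2$. More precisely, we find the exact threshold in a continuous scale of intermediate conditions: it is the third moment of the codegree function of $\nu$. The same threshold holds for hypergraphs.

## 1. Introduction

### Notation

Fix $s\ge2$ and put $m=2^{s-1}$. Implied constants may depend on $s$. Apart from characters, Fourier transforms and nilsequences, functions are real-valued. Averages and $L^r$ norms use uniform probability measure, and norms of Fourier transforms use counting measure. We write $e(t)=e^{2\pi it}$.

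Let $V$ be a nonempty finite set. For $x^0,x^1\in V^k$ and $\omega\in\{0,1\}^k$, put $x^\omega=(x_i^{\omega_i})_{i\le k}$. A *cut weight* on $V^k$ is a product $u_1\cdots u_k$, where $|u_i|\le1$ and $u_i$ does not depend on the $i$th coordinate. For $F:V^k\to\mathbb R$, set
$$\|F\|_\square^{2^k}=\mathbb E\prod_\omega F(x^\omega),\qquad \|F\|_{\rm cut}=\sup_{U\text{ a cut weight}}|\mathbb E\,FU|.$$
For $k=1$ both $\|F\|_\square$ and $\|F\|_{\rm cut}$ equal $|\mathbb EF|$. We use the Gowers–Cauchy–Schwarz inequality (GCS),
$$\Big|\mathbb E\prod_\omega F_\omega(x^\omega)\Big|\le\prod_\omega\|F_\omega\|_\square,$$
and the standard bound $\|F\|_{\rm cut}\le\|F\|_\square$.

A function $f$ on a finite abelian group $Z$ is identified with its *lift* $f(x_1+\dots+x_s)$ on $Z^s$. The box norm of the lift is $\|f\|_{U^s}$. The weak norm is
$$\|f\|_{w^s}=\sup_{b_\omega:Z\to[-1,1]}\Big|\mathbb E_{x\in Z,\,h\in Z^s}\,f(x)\prod_{\omega\ne0}b_\omega(x+\omega\cdot h)\Big|.$$
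We have $\|f\|_{w^s}\le\|f\|_{\rm cut}\le\|f\|_{U^s}$. Conversely, functions bounded by $1$ satisfy
$$\|f\|_{U^s}^{2^s}\le\|f\|_{w^s},\qquad \|F\|_\square^{2^s}\le\|F\|_{\rm cut}.\tag{1}$$

### Previous results

Suppose $|f|\le\nu$. Substitutes for (1) under linear forms conditions on $\nu$ are due to Conlon, Fox and Zhao [CFZ] and to Tao and Ziegler [TZ]. Dodos and Kanellopoulos [DK] assumed only
$$\|\nu-1\|_{U^{2s}}=o(1),\tag{2}$$
and proved three statements.

* **Norm comparison** (Proposition 2.1 and the remark after it): $\|f\|_{U^s}\ll\|f\|_{w^s}^{\kappa}+o(1)$, with $\kappa=2^{-(2^s+s-1)}$.
* **Dense model** (Corollary 4.4): $\|f-h\|_{U^s}=o(1)$ for some $h$ with $|h|\le1$.
* **Relative inverse theorem** (Theorem 5.1): if $f$ has large $U^s[N]$ norm, then it correlates with a nilsequence.

They proved the first two for hypergraphs under the condition $\|\nu-1\|_{\square_4}=o(1)$, where $\square_4$ is the norm that counts copies of $K_{4,\dots,4}$.

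Tao and Teräväinen [TT, Theorem 8.1] gave a quantitative transference principle for inverse theorems. Teräväinen and Wang [TW, Theorem 2.5] proved a quasipolynomial relative inverse theorem for $\|f\|_{U^s[N]}\ge\varepsilon$, assuming
$$\|\nu-1\|_{U^{2s}[N]}\le\exp(-(\log(1/\varepsilon))^{C}).$$
Under additional hypotheses they also obtained a quasipolynomial dense model theorem. Both papers retain the order $2s$, and I know of no earlier result with a smaller order.

For the different problem of counting progressions, Shao [S] recently showed that no condition $\|\nu-1\|_{U^t}=o(1)$ suffices.

### New results

For $F:V^s\to\mathbb R$, define the *codegree functions* and their moments by
$$c_i(F)=\mathbb E_{x_i^0}\prod_{\omega:\,\omega_i=0}F(x^\omega),\qquad \|F\|_{s,r}=\max_{i\le s}\|c_i(F)\|_{r}^{1/m}\quad(r\ge2).$$
On a group, write $\Delta_hf(x)=\prod_\omega f(x+\omega\cdot h)$ for a tuple $h$. Then all the codegree functions reduce to
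$$c(f)(h)=\mathbb E_x\Delta_hf(x),\qquad h\in Z^{s-1}.$$
Since $|\mathbb E\Delta_hf|\le\|\Delta_hf\|_{U^2}$, we have
$$\|f\|_{U^s}=\|f\|_{s,2}\le\|f\|_{s,3}\le\|f\|_{s,4}\le\|f\|_{U^{s+1}}.\tag{3}$$

**Definition.** Let $0<\eta\le1$. A function $\nu\ge0$ on $V^s$ or on $Z$ is *$\eta$-admissible* if
$$\|\nu-1\|_\square\le\eta\qquad\text{and}\qquad\|\nu\|_{s,3}\le1+\eta.$$

By (3), **the condition $\|\nu-1\|_{U^{s+1}}\le\eta$ implies $\eta$-admissibility.** So does $\|\nu-1\|_{\square_4}\le\eta$, by GCS for that norm [DK, Proposition A.1]. The second condition in the definition bounds the density of $K_{2,\dots,2,3}$ from above. It involves $3\cdot2^{s-1}$ copies of $\nu$, whereas (2) involves $4^s$.

**Theorem 1.** *Let $\nu$ be $\eta$-admissible.*

**(a)** *If $F:V^s\to\mathbb R$ and $|F|\le\nu$, then*
$$\|F\|_\square^{2^{2s-1}}\le\|F\|_{\rm cut}+O(\eta^{2^{-s}}).$$

**(b)** *If $f:Z\to\mathbb R$ and $|f|\le\nu$, then*
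$$\|f\|_{U^s}^{2^{4s-3}}\le\|f\|_{w^s}+O(\eta^{2^{-s}}).$$

**(c)** *In either setting, if $|F|\le\nu$, then there is a $[-1,1]$-valued function $H$ on the same domain with*
$$\|F-H\|_\square\ll(\log(2/\eta))^{-2^{1-2s}}.$$
*If $F\ge0$, one can take $H\ge0$.*

Applying (1) to the model in (c) also gives $\|f\|_{U^s}^{2^s}\le\|f\|_{w^s}+o_{\eta\to0}(1)$, with the same exponent as in (1). A logarithmic rate in (c) is unavoidable, as shown at the end of Section 3.

We use polynomial nilsequences as in [LSS]. Say that a nilsequence of degree at most $s-1$ has *size at most $R$* if it is bounded by $1$, has dimension at most $R$, and has complexity and Lipschitz norm at most $e^R$.

**Theorem 2.** *There is $C=C(s)$ with the following property. Let $0<\varepsilon\le1$, and let $\nu$ be $(\varepsilon/2)^C$-admissible on $\mathbb Z_N$. Suppose $|f|\le\nu$ and $\|f\|_{U^s}\ge\varepsilon$. Then some nilsequence $\psi$ of size at most $R=(\log(10/\varepsilon))^C$ satisfies*
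$$|\mathbb E_{n\in[N]}f(n)\psi(n)|\ge e^{-R}.$$

For functions on $[N]$, extend $f$ by $0$ and $\nu$ by $1$ to $\mathbb Z_{3N}$. Complex $f$ can be split into real and imaginary parts. Thus the conclusion of [TW, Theorem 2.5] holds as soon as $\|\nu-1\|_{U^{s+1}[N]}\le(\varepsilon/2)^{C'}$, for a suitable $C'=C'(s)$. The order drops from $2s$ to $s+1$, and the required accuracy becomes polynomial.

**Theorem 3 (sharpness).** *There are $\gamma,K>0$, depending only on $s$, with the following property. For every sufficiently small $\eta>0$ and every prime $N\ge N_0(s,\eta)$, there are functions $f,\nu$ on $\mathbb Z_N$ with $|f|\le\nu$ and*
$$\|\nu-1\|_{U^s}\le\eta,\qquad\|\nu\|_{s,3}\le K,\qquad\|f\|_{\rm cut}\le\eta,\qquad\|f\|_{U^s}\ge\gamma.\tag{4}$$
*Moreover:*

**(a)** *For each fixed $2\le r<3$, we have $\|\nu\|_{s,r}\le1+o_{\eta\to0}(1)$.*

**(b)** *The function $g=(\nu+f)/2$ satisfies $0\le g\le\nu$, and $\|g-H\|_\square\gg1$ for every $[-1,1]$-valued $H$ on $\mathbb Z_N$ or on $\mathbb Z_N^s$.*

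**(c)** *Fix an $(s-1)$-step nilmanifold $G/\Gamma$ and $M>0$. Then*
$$\frac1N\Big|\sum_{n\in I}f(n)\Psi(a^nx)\Big|=o_{\eta\to0}(1),$$
*uniformly over intervals $I\subseteq[N]$, $a\in G$, $x\in G/\Gamma$, and $\Psi$ of Lipschitz norm at most $M$.*

Hence, in each of the three statements of [DK], **the least Gowers order that can replace $2s$ is exactly $s+1$, and the least codegree moment that can be used in the definition of admissibility is exactly $3$.**

## 2. Densification with three copies

Replacing an unbounded factor by a bounded one through a dual function is the densification idea of [CFZ], also used in [TZ, DK, TT, TW]. The new point is to arrange the argument so that each dual function averages over only one coordinate. Squaring it then produces only three copies of that coordinate.

For a function $a(\theta,x,y)$ on $\Theta\times V^k\times V$, with $\Theta$ finite, put
$$c(a)(\theta,x^0,x^1)=\mathbb E_y\prod_{\omega\in\{0,1\}^k}a(\theta,x^\omega,y).$$

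**Lemma 4.** *If $a,b\ge0$, then*
$$\|c(a+b)\|_3^{1/2^k}\le\|c(a)\|_3^{1/2^k}+\|c(b)\|_3^{1/2^k}.$$

*Proof.* Expand $c(a+b)$ into nonnegative terms $T=\mathbb E_y\prod_\omega a_\omega(\theta,x^\omega,y)$, with $a_\omega\in\{a,b\}$. Apply GCS for fixed $\theta,y_1,y_2,y_3$, and then Hölder's inequality. This gives
$$\mathbb ET^3\le\mathbb E_{\theta,y_1,y_2,y_3}\prod_\omega\Big\|\prod_{l=1}^3a_\omega(\theta,\cdot,y_l)\Big\|_\square\le\prod_\omega\big(\mathbb E\,c(a_\omega)^3\big)^{1/2^k}.$$
Take cube roots and sum over the terms. ∎

For the rest of this section and the next, $\nu$ is $\eta$-admissible, $|F|\le\nu$, and $\delta=\eta^{2^{-s}}$. Expanding $\nu=1+(\nu-1)$ and applying GCS gives
$$\mathbb E\prod_{\omega\in\Omega}\nu(x^\omega)=1+O(\eta)\qquad\text{for every }\Omega\subseteq\{0,1\}^s.\tag{5}$$
The same expansion shows that if $\Omega_1,\dots,\Omega_t\subseteq\{0,1\}^s$ are disjoint, then
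$$\mathbb E\prod_{l=1}^t\Big(\prod_{\omega\in\Omega_l}\nu(x^\omega)-1\Big)=O(\eta^t),\tag{6}$$
because every term contains at least $t$ factors $\nu-1$. Both estimates use only $\|\nu-1\|_\square\le\eta$.

We deduce that
$$\|c_j(\nu)-1\|_2\ll\eta,\qquad\|c_j(\nu)-1\|_3^3\ll\eta.\tag{7}$$
The first bound is a case of (6). The second follows from (5), admissibility, and the inequality $|t-1|^3\le t^3-3t+2$ for $t\ge0$.

Now take a partition $[s]=I\sqcup\{j\}\sqcup J$ with $k=|I|\ge1$. Write $\theta=(x_J^0,x_J^1)$. For $x\in V^I$ and a value $y$ of the $j$th coordinate, put
$$\phi(\theta,x,y)=\prod_{\omega\in\{0,1\}^J}F(x,y,x_J^\omega),\qquad\mu(\theta,x,y)=\prod_{\omega\in\{0,1\}^J}\nu(x,y,x_J^\omega).$$
Thus $|\phi|\le\mu$ and $c(\mu)=c_j(\nu)$. If $J=\varnothing$, then $\phi=F$ and $\mu=\nu$.

**Lemma 5.** *Suppose that $U(\theta,\cdot,y,z)$ is a convex combination of cut weights on $V^I$, for all $\theta$ and all $y,z\in V$. Put*
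$$G(\theta,x,z)=\mathbb E_y\,\phi(\theta,x,y)\,U(\theta,x,y,z).$$
*Then $(\mathbb E\,\mu|G|)^2\le\mathbb E|G|+O(\delta)$.*

*Proof.* Let $g=\mu-1$. Expand $G^2$ using two variables $y,y'$. Convex combinations of cut weights are closed under multiplication, so
$$|\mathbb E\,gG^2|\le\mathbb E_{\theta,y,y',z}\big\|g(\theta,\cdot,z)\,\phi(\theta,\cdot,y)\,\phi(\theta,\cdot,y')\big\|_\square.$$
By Hölder's inequality,
$$|\mathbb E\,gG^2|^{2^k}\le\mathbb E\,c(g)c(\phi)^2\le\mathbb E\,|c(g)|\,c(\mu)^2.$$
By (6), $\|c(g)\|_2\ll\eta$. By Lemma 4, $\|c(g)\|_3\le\|c(\mu+1)\|_3\ll1$. Using $t^2\le2+2(t-1)^2$ and (7), we get
$$\mathbb E\,|c(g)|\,c(\mu)^2\le2\|c(g)\|_1+2\|c(g)\|_3\|c(\mu)-1\|_3^2\ll\eta^{2/3}.$$
Since $k\le s-1$, it follows that $\mathbb E\,\mu G^2=\mathbb EG^2+O(\delta)$.

Next, $|G|\le\bar\mu$, where $\bar\mu=\mathbb E_y\mu(\theta,x,y)$. By (6), $\|\bar\mu-1\|_2\ll\eta$. Therefore
$$\mathbb EG^2\le\mathbb E|G|\bar\mu\le\mathbb E|G|+\|\bar\mu\|_2\|\bar\mu-1\|_2=\mathbb E|G|+O(\eta).$$
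Finally, $(\mathbb E\mu|G|)^2\le\mathbb E\mu\cdot\mathbb E\mu G^2$, and $\mathbb E|G|\le\mathbb E\mu=1+O(\eta)$. ∎

## 3. Proof of Theorem 1

The quantities $L_j,A_j,B_j$ defined below are all $O(1)$, by (5). We may therefore square inequalities between them a bounded number of times while keeping an error $O(\delta)$.

### Part (a)

For $1\le j\le s$, set
$$L_j=\mathbb E_{x^0_{>j},\,x^1_{>j}}\Big\|\prod_{\omega\in\{0,1\}^{\{j+1,\dots,s\}}}F(\cdot,x_{>j}^\omega)\Big\|_{{\rm cut}(V^j)}.$$
Then $L_s=\|F\|_{\rm cut}$ and $L_1=\mathbb E|c_1(F)|$. By (7),
$$\|F\|_\square^{2^s}=\mathbb E\,c_1(F)^2\le\mathbb E\,|c_1(F)|\,c_1(\nu)\le L_1+O(\eta).\tag{8}$$

For $j\ge2$, use the notation of Lemma 5 with $I=[j-1]$ and $J=\{j+1,\dots,s\}$. Choose an optimal cut weight $U(\theta,\cdot,y,z)$ for each $\theta,y,z$. Then
$$L_{j-1}=\mathbb E\,\phi(\theta,x,z)\phi(\theta,x,y)U(\theta,x,y,z)=\mathbb E\,\phi G\le\mathbb E\,\mu|G|.$$
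For fixed $\theta,z$, the function $U(\theta,x,y,z)\operatorname{sgn}G(\theta,x,z)$ is a cut weight in $(x,y)\in V^j$, since its last factor does not depend on $y$. Hence $\mathbb E|G|\le L_j$. Lemma 5 now gives
$$L_{j-1}^2\le L_j+O(\delta).\tag{9}$$
Combining (8) with the $s-1$ inequalities (9) proves (a). ∎

### Part (b)

Let $F$ be the lift of $f$. For $0\le j\le s-1$, put
$$\Omega_j=\{\omega\in\{0,1\}^s:\omega_1=\dots=\omega_j=0\},$$
$$A_j=\sup\Big|\mathbb E\,F(x^0)\prod_{\omega\in\Omega_j\setminus\{0\}}b_\omega(x^\omega)\prod_{i\le j}u_i\Big|.$$
Here the $b_\omega$ range over lifts of $[-1,1]$-valued functions on $Z$. Each $u_i$ ranges over $[-1,1]$-valued functions of $(x^0,x^1_{>j})$ that do not depend on $x_i^0$.

For $1\le j\le s$, define $B_j$ in the same way as $A_{j-1}$, but with $F$ in place of $b_{\mathbf e_j}$, where $\mathbf e_j$ is the $j$th basis vector. Then
$$A_0=\|f\|_{w^s},\qquad B_s=L_{s-1}.$$
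One application of Cauchy–Schwarz, which removes $u_j$ and duplicates $x_j^0$, gives
$$A_j^2\le B_j\qquad(1\le j\le s-1).\tag{10}$$
We claim that
$$B_j^2\le A_{j-1}+O(\delta)\qquad(1\le j\le s).\tag{11}$$

Fix functions attaining $B_j$. Write $x=(x_i^0)_{i\ne j}$, $y=x_j^0$ and $z=x_j^1$. Let $U_0(x,y,z)$ be the average over $x^1_{>j}$ of the product of all factors other than the two copies of $F$.

Each $u_i$ omits a coordinate of $x$. So does each remaining $b_\omega(x^\omega)$, because $\omega_i=1$ for some $i>j$. Thus $U_0(\cdot,y,z)$ is a convex combination of cut weights. We have
$$B_j=|\mathbb E\,FG_0|,\qquad\text{where}\quad G_0(x,z)=\mathbb E_yF(x,y)U_0(x,y,z).$$

Let $G$ be the average of the translates of $G_0$ by all $t\in Z^s$ with $\sum_it_i=0$. Then $G$ is a lift. Since $F$ is invariant under these translations, $\mathbb EFG=\mathbb EFG_0$ and
$$G(x,z)=\mathbb E_yF(x,y)\,\mathbb E_tU_0\big(x+(t_i)_{i\ne j},\,y+t_j,\,z+t_j\big).$$
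Lemma 5 with $J=\varnothing$ therefore gives $B_j^2\le\mathbb E|G|+O(\delta)$.

The function $b=\operatorname{sgn}G$ is a lift, so it is an allowed choice of $b_{\mathbf e_j}$. Hence $\mathbb E|G|=\mathbb E\,bG_0\le A_{j-1}$, which proves (11).

By (8) and (9), $\|f\|_{U^s}^{2^{2s-2}}\le B_s+O(\delta)$. Passing from $B_s$ to $A_0$ through (10) and (11) takes $2s-1$ further squarings. This proves (b). ∎

### Part (c)

We first find a model in the cut norm, using the duality argument of Gowers [G] and Reingold, Trevisan, Tulsiani and Vadhan [RTTV]; see also [Z].

Let $\mathcal D$ be the convex hull of the cut weights on $V^s$. It is symmetric and closed under multiplication. By the minimax theorem,
$$\min_{|H|\le1}\|F-H\|_{\rm cut}=\max_{D\in\mathcal D}\big(\mathbb EFD-\mathbb E|D|\big)\le\max_{D\in\mathcal D}\mathbb E(\nu-1)|D|.$$
If $F\ge0$ and we require $0\le H\le1$, the same holds with $(D+|D|)/2$ in place of $|D|$.

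Truncating the Chebyshev series of $|t|$ at degree $2k$ gives an approximation on $[-1,1]$ with error $O(1/k)$. The absolute values of its monomial coefficients sum to $O(9^k)$. Since $|\mathbb E(\nu-1)D^l|\le\eta$ for every $l\ge0$, and $\mathbb E|\nu-1|\le3$, the minimum is $O(1/k+9^k\eta)$. A suitable choice of $k$ gives
$$\|F-H\|_{\rm cut}\ll1/\log(2/\eta).$$
If $F$ is a lift, average $H$ over translations with coordinate sum zero. This makes $H$ a lift and does not increase $\|F-H\|_{\rm cut}$.

By Lemma 4, $(\nu+1)/2$ is $\eta$-admissible. It majorizes $|F-H|/2$, so part (a) finishes the proof. ∎

**Remark (a logarithmic rate is necessary).** Let $Z=\mathbb F_2^n$ with $n$ even, and let $S(x)$ be the Hamming weight of $x$ minus $n/2$. Put $\nu=3\cdot1_{3\mid S}$ and $f=3\cdot1_{S=0}$.

Then $\nu-1=2\operatorname{Re}e(S/3)$. The function $(1,e(1/3))$ on $\mathbb F_2$ is not a polynomial phase of any degree, so its $U^t$ norm $\rho_t$ is less than $1$. Hence $\|\nu-1\|_{U^t}\le2\rho_t^n$ for every $t$.

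The function $\varphi=1-S^2$ equals $1$ when $S=0$, is nonpositive elsewhere, and has $\|\widehat\varphi\|_1\ll n^2$. For $0\le h\le1$ we get
$$\mathbb E(f-h)\varphi\ge2\,\mathbb P(S=0)\gg n^{-1/2}.$$
So $\|f-h\|_{U^s}\ge\|\widehat{f-h}\|_\infty\gg n^{-5/2}$, although $\eta$ can be taken exponentially small in $n$.

## 4. Proof of Theorem 2

We use the inverse theorem of Leng, Sah and Sawhney [LSS, Theorem 1.2]: if $|b|\le1$ and $\|b\|_{U^s[N]}\ge\rho$, then $b$ has correlation at least $e^{-R}$ with a nilsequence of size at most $R=(\log(10/\rho))^{O(1)}$.

Shifts, real parts and imaginary parts do not increase size. A product of $O(1)$ nilsequences of size at most $R$ has size $R^{O(1)}$ [TW, Lemma 2.4].

The theorem also applies to $U^s(\mathbb Z_N)$. Indeed, the $U^s[LN]$ norm of the periodic extension of $b$ tends to $\|b\|_{U^s(\mathbb Z_N)}$ as $L\to\infty$. Apply the theorem on $[LN]$, and pass to one period by the pigeonhole principle.

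By Theorem 1(b), if $C$ is large, there are $b_\omega:\mathbb Z_N\to[-1,1]$ with
$$\Big|\mathbb E\,f(x)\prod_{\omega\ne0}b_\omega(x+\omega\cdot h)\Big|\ge\rho,\qquad\rho=\tfrac12\varepsilon^{2^{4s-3}}.\tag{12}$$
We replace the $b_\omega$ by nilsequences one at a time, as in [TT, TW]. Only one unbounded factor remains, so from now on we need only $\|\nu\|_{U^s}\le2$.

Fix $v\ne0$, and write the average in (12) as $\mathbb E\,b_vD$, where $D$ is the conditional expectation of the other factors given $x+v\cdot h$. Since $x$ and $x+v\cdot h$ are independent, $|D|\le\mathbb E\nu\le2$. By Cauchy–Schwarz and GCS,
$$\rho^2\le\mathbb ED^2\le\|f\|_{U^s}\|D\|_{U^s}\le2\|D\|_{U^s}.$$
Apply the inverse theorem to $D/2$. We may then replace $b_v$ by a real nilsequence of size $R=(\log(10/\rho))^{O(1)}$, restricted to $[N]$, at the cost of replacing $\rho$ by $e^{-R}$.

Do this at all $2^s-1$ vertices, and then fix $h$ by the pigeonhole principle. Split $[N]$ into at most $2^s$ intervals, on each of which every reduction of $x+\omega\cdot h$ modulo $N$ is a fixed integer shift of $x$. We obtain an interval $I$ and a nilsequence $\psi$ of size at most $R'=(\log(10/\varepsilon))^{O(1)}$ with
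$$|\mathbb E\,f\psi1_I|\ge e^{-R'}.$$

On $\mathbb Z_N$ we have $\|\widehat{1_I}\|_{8/7}\ll1$ and $\|\widehat{f\psi}\|_4=\|f\psi\|_{U^2}\le\|\nu\|_{U^2}\le2$. Consequently
$$e^{-R'}\ll\|\widehat{f\psi}\|_8\ll\|\widehat{f\psi}\|_\infty^{1/2}.$$
Multiplying $\psi$ by a suitable character completes the proof. ∎

Using the inverse theorem of [GTZ] in place of [LSS], the same proof gives [DK, Theorem 5.1] in its original formulation, with $U^{s+1}$ in place of $U^{2s}$.

## 5. Proof of Theorem 3

We construct an example on a space of symmetric matrices, move it to the circle, and then move it to $\mathbb Z_N$.

### 5.1. Symmetric matrices

Let $q$ be an odd prime, $n=2^s=2m$, and $d=\binom{n+1}2$. Let $\mathcal S\cong\mathbb F_q^d$ be the group of symmetric $n\times n$ matrices over $\mathbb F_q$. Its characters are $A\mapsto e(\operatorname{tr}(AB)/q)$, for $B\in\mathcal S$. Convolutions use probability measure, and implied constants do not depend on $q$.

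**Lemma 6.** *There are $\mu,\phi:\mathcal S\to\mathbb R$ with $|\phi|\le\mu$, $\mathbb E\mu=1$ and $\widehat\mu\ge0$, such that*
$$\sum_{B\ne0}\widehat\mu(B)^n\ll\frac1q,\qquad\|\widehat\phi\|_\infty\le\frac1q,\qquad\sum_B|\widehat\phi(B)|^n\ge\frac12,\qquad\mathbb E(\mu^{*m})^3\ll1.$$

*Proof.* Choose $u,v\in\mathbb F_q^n$ and $\lambda\in\mathbb F_q^\times$ independently and uniformly, and put $X=uu^T-\lambda vv^T$. With $\chi$ the Legendre symbol, define
$$\mu(A)=q^d\,\mathbb P(X=A),\qquad\phi(A)=q^d\,\mathbb E\big[\chi(\lambda)1_{X=A}\big].$$
Clearly $|\phi|\le\mu$ and $\mathbb E\mu=1$.

*Fourier coefficients.* Suppose $B$ has rank $j$. Diagonalizing $B$ and evaluating the Gauss sums gives
$$\mathbb E_{u,v}\,e\big((-u^TBu+\lambda v^TBv)/q\big)=\chi(\lambda)^jq^{-j}.$$
Hence
$$\widehat\mu(B)=q^{-j}1_{j\text{ even}},\qquad\widehat\phi(B)=q^{-j}1_{j\text{ odd}}.$$

A symmetric matrix is determined by its kernel and a form on the quotient. So the number of matrices of rank $j=n-a$ is
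$$\ll q^{j(n-j)+j(j+1)/2}=q^{nj-\binom j2}=q^{d-\binom{a+1}2}.\tag{13}$$
Exactly $q^n-1$ matrices have rank one. The first three estimates follow.

*The third moment.* By (13), it is enough to prove that
$$\mu^{*m}(A)^3\ll q^{\binom{a+1}2}\qquad\text{whenever $A$ has corank }a.\tag{14}$$
Take $m$ independent copies of $X$ and condition on their parameters $\lambda$. Their sum has the form $WTW^T$, where $T$ is a fixed invertible diagonal matrix and $W$ is a uniform $n\times n$ matrix.

We count the solutions of $WTW^T=A$. By congruence, we may assume that $A$ is diagonal, with exactly its last $a$ diagonal entries equal to zero. The rows $w_1,\dots,w_n$ of $W$ must have Gram matrix $A$ with respect to $T$.

For $i\le n-a$, the row $w_i$ lies in the orthogonal complement of the earlier rows. This is a nondegenerate space of dimension $n-i+1$, and $w_i$ satisfies a nontrivial quadratic equation on it. There are at most $2q^{n-i}$ choices. So the first $n-a$ rows can be chosen in $O\big(q^{\binom n2-\binom a2}\big)$ ways.

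The last $a$ rows lie in a nondegenerate space of dimension $a$. They span a totally isotropic subspace, of some dimension $t\le a/2$. Choose, in $O(1)$ ways, which rows form a basis of it.

The $i$th basis row is an isotropic vector orthogonal to the earlier basis rows. Their orthogonal complement has dimension $a-i+1$, and the form on it has rank $a-2(i-1)>0$. So there are at most $2q^{a-i}$ choices for this row. The remaining rows can be chosen in $q^{t(a-t)}$ ways.

Multiplying these counts by the normalizing factor $q^{d-n^2}=q^{-\binom n2}$, we find
$$\mu^{*m}(A)\ll\max_{0\le t\le a/2}q^{\beta(a,t)},\qquad\beta(a,t)=-\binom a2+2at-\frac{t(3t+1)}2.$$
Finally,
$$\binom{a+1}2-3\beta(a,t)=\frac{(2a-3t)(2a-3t-1)}2\ge0,$$
because $2a-3t$ is an integer. This proves (14). ∎

### 5.2. Passage to the circle

Identify $\mathcal S$ with $\mathbb F_q^d$, and use dual coordinates for frequencies. Let $\mathcal K\ge0$ be the Fejér kernel on $(\mathbb R/\mathbb Z)^d$ with Fourier coefficients
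$$\kappa(\xi)=\prod_{i=1}^d\max(1-|\xi_i|/q,\,0).$$
In each residue class modulo $q$, these coefficients sum to $1$, and one of them is at least $2^{-d}$. In the zero class, only $\xi=0$ contributes.

Put $\mathbf b=(1,3q,\dots,(3q)^{d-1})$, and define real trigonometric polynomials
$$P_\mu(t)=\mathbb E_{x\in\mathbb F_q^d}\,\mu(x)\mathcal K(t\mathbf b-x/q),\qquad P_\phi(t)=\mathbb E_{x\in\mathbb F_q^d}\,\phi(x)\mathcal K(t\mathbf b-x/q).$$
Then $|P_\phi|\le P_\mu$.

An integer vector $\xi$ with all $|\xi_i|<3q$ satisfies $\mathbf b\cdot\xi=0$ only if $\xi=0$. So $\xi\mapsto\mathbf b\cdot\xi$ is injective on the support of $\kappa$, and creates no new triples with sum zero there. For $\xi$ in this support, the coefficients of $P_\mu$ and $P_\phi$ at $\mathbf b\cdot\xi$ are $\kappa(\xi)\widehat\mu(\xi)$ and $\kappa(\xi)\widehat\phi(\xi)$. Lemma 6 therefore gives
$$\widehat{P_\mu}(0)=1,\quad\sum_{j\ne0}|\widehat{P_\mu}(j)|^{2^s}\ll\frac1q,\quad\|\widehat{P_\phi}\|_\infty\le\frac1q,\quad\sum_j|\widehat{P_\phi}(j)|^{2^s}\ge2^{-d2^s-1},\tag{15}$$
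and
$$\sum_{j_1+j_2+j_3=0}\ \prod_{i=1}^3|\widehat{P_\mu}(j_i)|^m\le\sum_{B_1+B_2+B_3=0}\ \prod_{i=1}^3\widehat\mu(B_i)^m=\mathbb E(\mu^{*m})^3\ll1.\tag{16}$$

### 5.3. Passage to $\mathbb Z_N$

**Lemma 7.** *Fix a real trigonometric polynomial $P(t)=\sum_ja_je(jt)$, and put $p(x)=P(x^{s-1}/N)$ for $x\in\mathbb Z_N$. As $N\to\infty$ through the primes,*
$$\|p\|_{U^s}^{2^s}\to\sum_j|a_j|^{2^s},\qquad\mathbb E\,c(p)^3\to\sum_{j_1+j_2+j_3=0}|a_{j_1}a_{j_2}a_{j_3}|^m,$$
*and $\|p\|_{\rm cut}\le\max_j|a_j|+o(1)$.*

*Proof.* Constants in this proof may depend on $P$. Put $l=s-2$. For $h\in\mathbb Z_N^l$,
$$\Delta_hp(x)=\sum_{(j_\omega)}\Big(\prod_\omega a_{j_\omega}\Big)\,e\Big(\frac1N\sum_{\omega\in\{0,1\}^l}j_\omega(x+\omega\cdot h)^{l+1}\Big).$$
The integer polynomial in the exponent has degree at most one in $x$ exactly when $\sum_\omega j_\omega(\omega\cdot h)^i$ vanishes identically in $h$ for all $0\le i<l$. Equivalently,
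$$\sum_\omega j_\omega\prod_{i\in I}\omega_i=0\qquad\text{for every }I\subsetneq[l].$$
This holds exactly when $j_\omega=(-1)^{|\omega|}j$ for some $j$. In that case the coefficient of $x$ is $j\beta_h$, where $\beta_h=(-1)^l(l+1)!\,h_1\cdots h_l$. When $l=0$, every term is of this kind and $\beta_h=1$.

Outside a proportion $O(1/N)$ of the $h$, we have $\beta_h\ne0$, and every other phase has degree at least two in $x$ modulo $N$. For these $h$, Weil's bound for polynomial exponential sums gives
$$\Delta_hp(x)=\sum_j\alpha_{j,h}\,e(j\beta_hx/N)+R_h(x),\tag{17}$$
where
$$|\alpha_{j,h}|=|a_j|^{2^l},\qquad\|R_h\|_\infty\ll1,\qquad\|\widehat{R_h}\|_\infty\ll N^{-1/2}.$$

The function $t\mapsto c(p)(h,t)$ has Fourier coefficients $|\widehat{\Delta_hp}|^2$. By (17) and Parseval's identity, it differs by $o(1)$ in $L^2$ from
$$\sum_j|a_j|^m\,e(j\beta_ht/N).$$
All these functions are uniformly bounded. Taking second and third moments and averaging over $h$ gives the two limits.

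For the cut norm, consider the quantities $L_j$ of Section 3 for the lift of $p$. Cauchy–Schwarz gives $L_j^2\le L_{j-1}$, with no hypothesis on $p$. Also, the cut norm of a function $g(x_1+x_2)$ is at most $\|\widehat g\|_\infty$. Hence, by (17),
$$\|p\|_{\rm cut}^{2^l}\le L_2\le\mathbb E_h\|\widehat{\Delta_hp}\|_\infty\le\max_j|a_j|^{2^l}+o(1).\qquad∎$$

Now choose $q$ large in terms of $s$ and $\eta$, and then $N$ large in terms of $s$, $\eta$ and $q$. Set
$$\nu(x)=P_\mu(x^{s-1}/N),\qquad f(x)=P_\phi(x^{s-1}/N).$$
Apply Lemma 7 to $P_\mu-1$, $P_\mu$ and $P_\phi$. Together with (15) and (16), this proves (4), with $\gamma=2^{-d-1}$.

### 5.4. Parts (a), (b) and (c)

**(a)** By (6), $\|c(\nu)-1\|_2\ll\eta$. By (4), $\|c(\nu)-1\|_3\ll1$. Interpolation gives $\|c(\nu)-1\|_r\to0$ for each $r<3$.

**(b)** Let $\varepsilon=\|g-H\|_\square$ and $H'=2H-1$. Then $|H'|\le3$ and $\|f-H'\|_\square\le2\varepsilon+\eta$. Hence $\|H'\|_{\rm cut}\le2\varepsilon+2\eta$. Applying (1) to $H'/3$ gives
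$$\gamma\le\|f\|_\square\le2\varepsilon+\eta+3(\varepsilon+\eta)^{2^{-s}}.$$
Thus $\varepsilon\gg1$ when $\eta$ is small.

**(c)** We may assume that $\Psi$ is real. We use the parallelepiped constraint [GT, Proposition 11.5]. It provides a continuous map $\pi$ from a compact subset of $(G/\Gamma)^{2^s-1}$ to $G/\Gamma$ such that
$$a^nx=\pi\big((a^{n+\omega\cdot h}x)_{\omega\ne0}\big)$$
for all $a\in G$, $x\in G/\Gamma$, $n\in\mathbb Z$ and $h\in\mathbb Z^s$.

Fix $0<\varepsilon<1/(2s)$, and write $\psi(n)=\Psi(a^nx)$. Apply the Stone–Weierstrass theorem to $\Psi\circ\pi$, using Arzelà–Ascoli for uniformity in $\Psi$. We obtain $B=B(G/\Gamma,M,\varepsilon)$ and functions $b_{k,\omega}:\mathbb Z\to[-1,1]$ with
$$\Big|\psi(n)-\sum_{k\le B}\prod_{\omega\ne0}b_{k,\omega}(n+\omega\cdot h)\Big|\le\varepsilon\qquad\text{for all }n,h.$$

We may assume $N\ge1/\varepsilon$. Put $L=\lceil\varepsilon N\rceil$, and substitute $n=n_0+y_1+\dots+y_s$ and $h=-y$, with $y\in[L]^s$. Each product above, multiplied by the indicator of $[L]^s$, is then a cut weight on $\mathbb Z_N^s$. Therefore
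$$\Big|\mathbb E_{y\in[L]^s}(f\psi)\Big(n_0+\sum_iy_i\Big)\Big|\le B\varepsilon^{-s}\eta+\varepsilon\,\mathbb E_{y\in[L]^s}\,\nu\Big(n_0+\sum_iy_i\Big).\tag{18}$$

Every interval $J\subseteq\mathbb Z_N$ satisfies $\sum_J\nu\le|J|+O(\eta N)$, because $\|\widehat{1_J}\|_{4/3}\ll1$ and $\|\nu-1\|_{U^2}\le\eta$. So shifting $I$ by at most $sL$ changes $\sum_If\psi$ by $O_M((\varepsilon+\eta)N)$. Summing (18) over $n_0\in I$ gives
$$\frac1N\Big|\sum_{n\in I}f(n)\psi(n)\Big|\ll_M\varepsilon+B\varepsilon^{-s}\eta.$$
Let $\eta\to0$, and then $\varepsilon\to0$. This completes the proof of Theorem 3. ∎

Polynomial nilsequences of bounded complexity can be rewritten in the form used in (c) [GTZ, Appendix C]. So even the qualitative form of Theorem 2 fails if the third moment is replaced by a smaller one.

Finally, [DK, Theorem 5.1] concerns functions supported on an interval that occupies a fixed proportion of the cyclic group. To match that formulation, split the group into a bounded number of intervals of at most that length. By the triangle inequality, one of the restrictions $f1_I$ has $U^s$ norm bounded below. By (c), it correlates with no nilsequence of bounded complexity. After a translation, it is a counterexample to that theorem with $U^s$ in place of $U^{2s}$.
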